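\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MAX}{\textsc{Max-}}
\newcommand{\Peel}{\textsc{Peel}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Budget-Feasible Contracts by Greedy Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Gal-Tzur, Ponitka and Schlesinger (EC'25) proved that the best budget-feasible multi-agent contract can be approximated within a constant factor, for every budget and every objective in a class that contains profit, reward and welfare. The result needs demand queries for XOS rewards and only value queries for submodular rewards. Their proof is a chain of reductions ending at the profit algorithm of D\"utting, Ezra, Feldman and Kesselheim (STOC'23).

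We give a short, direct and self-contained proof. It rests on one rule: while the team is too expensive, dismiss the agent whose marginal contribution is smallest relative to the square root of its cost. A single lemma about this rule takes the place of the earlier scaling and downsizing lemmas, and makes the approximate demand oracle and the reductions unnecessary. The approximation ratio is $40$ in both oracle models. The same lemma quickly recovers the equivalence of objectives and the asymptotic upper bound on the price of frugality.
\end{abstract}

\section{Introduction}

Contract design asks how a principal should pay agents whose effort she cannot see. In the team model of \cite{DEFK23}, which builds on \cite{BFNW12}, each of $n$ agents either works, at a cost, or shirks. If the team $S$ works, a project succeeds with probability $f(S)$. To make $S$ work, the principal must promise its members a fraction $p(S)$ of the proceeds, which leaves her the profit $(1-p(S))\cdot f(S)$. The payment $p(S)$ depends on the marginal contributions within $S$. When $f$ is XOS, dismissing one agent can make all the others more expensive, and this is the central difficulty of the model.

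\vspace{0.1cm}
\noindent\textbf{Budget Constraints.}
Feldman, Gal-Tzur, Ponitka and Schlesinger \cite{FGPS25} added the constraint $p(S)\le B$ and introduced the class of BEST objectives, which contains profit, reward and welfare. Their main theorem gives a constant-factor approximation for all such objectives and all budgets.

The proof has two layers. The first reduces the problem to reward maximization over light agents, and then reduces that problem to unbudgeted profit maximization. It uses a bag-filling procedure and a second procedure that restores marginal contributions. The second layer is the algorithm of \cite{DEFK23}. That algorithm needs its own scaling lemma for XOS functions and, in the submodular case, an approximate demand oracle \cite{SVW17,HFWK19}. We know of no other proof of the full theorem, which suggests the following question.

\vspace{0.1cm}
\noindent\textbf{Question:} \emph{Can one elementary argument replace both layers?}
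\vspace{0.1cm}

We show that it can.

\subsection{Our Results}

Our main contribution is a new proof of \cite[Theorem~1]{FGPS25}, in the following explicit form.

\begin{maintheorem}[Approximating BEST Objectives under a Budget]\label{thm:main}
Let $\varphi$ be a BEST objective and let $B\in(0,1]$. For XOS $f$, a deterministic polynomial-time algorithm with demand oracle access finds a budget-feasible team whose $\varphi$-value is at least $1/40$ of the optimum. For submodular $f$, value oracle access suffices.
\end{maintheorem}

The algorithm tries $n+1$ price levels. At each level it picks a team, by one demand query or by one pass over the agents, and peels that team until it costs at most $B/2$. It outputs the best of these teams and the budget-feasible singletons.

Our aim is simplicity and we have not optimized the constant. Table~\ref{tab:ratios} compares it with earlier ones.

\begin{table}[t]
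\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
 & \textbf{Objective and budget} & \textbf{XOS (demand)} & \textbf{Submodular (value)}\\
\hline
\cite{DEFK23} & profit, $B=1$ & $258$ & $642.7$\\
\cite{AHT25} & profit and welfare, $B=1$ & $188$ & $468$\\
\cite{FSS26} & profit, $B=1$ & -- & $6.128$\\
\cite{FGPS25} & any BEST objective, any $B$ & $O(1)$ & $O(1)$\\
\hline
Theorem~\ref{thm:main} & any BEST objective, any $B$ & $40$ & $40$\\
\hline
\end{tabular}
\caption{Approximation ratios in the multi-agent model with binary actions. The first row is as reported in \cite{FSS26}.}
\label{tab:ratios}
\end{table}

In \cite{FGPS25}, the approximation is deduced from an equivalence between objectives. Our proof does not pass through that equivalence, but our tools recover it as well.

\begin{maintheorem}[Equivalence of Objectives and Budgets]\label{thm:equiv}
Let $\varphi,\varphi'$ be BEST objectives, let $B,B'\in(0,1]$, and let $f$ be XOS. One call to a $\gamma$-approximation algorithm for $\varphi'$ under budget $B'$, together with polynomial time and value queries, gives a $(576\gamma+1)$-approximation for $\varphi$ under budget $B$.
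\end{maintheorem}

We also recover the $O(\min(B/b,n))$ bound on the price of frugality (Theorem~\ref{thm:pof}).

\subsection{Key Techniques and Insights}

\paragraph{Peeling.}
Following \cite{DEFK23}, give an agent of cost $c_i$ the weight $\sqrt{c_i}$. The earlier scaling and downsizing procedures shrink a team while protecting the marginal contribution of every survivor, and then infer that the result is affordable. We protect no marginals. We stop as soon as the team is affordable, so only the lost reward has to be bounded.

Two averaging arguments bound this loss. First, the agent with the least marginal contribution per unit of weight is no better than average, so dismissing it does not lower the team's reward per unit of weight. Second, the team was too expensive, and this by itself forces that agent's marginal contribution to be small.

\paragraph{Dense Teams.}
Peeling needs only a starting team with high reward and high reward per unit of weight. It assumes nothing about the individual members' marginals. A demand set qualifies. For submodular $f$, so does the set collected in one pass with a fixed threshold. The two halves of Theorem~\ref{thm:main} therefore differ in one short step.

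\paragraph{Light Agents.}
As in \cite{DEFK23,FGPS25}, one member of the optimal team is treated separately. We never need the remaining members to form a budget-feasible team. We need only a bound on their total weight, which the Cauchy--Schwarz inequality provides.

\subsection{Organization}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:structure} proves the peeling lemma and two short companion lemmas, and Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:main}. Sections~\ref{sec:equiv} and~\ref{sec:pof} treat the equivalence and the price of frugality. They are not needed for the main theorem.

\subsection{Related Work}

\paragraph{Combinatorial Contracts.}
Square-root prices, the Cauchy--Schwarz bound, and the idea of guessing the optimal reward and then thinning a demand set all come from \cite{DEFK23}. Their scaling lemma is the closest relative of our peeling lemma. It also deletes agents greedily, but it ranks them by the ratio of current to original marginal contribution, and it guarantees a target reward and large marginals rather than a payment. That lemma is reused in \cite{AHT25} and generalized in \cite{ACC25}. Feldman, Schlesinger and Shani \cite{FSS26} refine the framework of \cite{DEFK23}. For unbudgeted profit with submodular rewards, their constants are much better than ours. Bounding the reward lost to agents who drop out is also the basis of the potential arguments in \cite{DEFK25}. See \cite{DFT26} for an introduction to the area.

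\paragraph{Contracts with Budget Constraints.}
BEST objectives, their equivalence and the price of frugality are due to \cite{FGPS25}. Independently, \cite{AHT25} approximated welfare and reward, including under budgets. The nearest precedent for our submodular step is the online policy of D\"utting, Feldman, Gal-Tzur and Kesselheim \cite{DFGK26}. It hires an agent whose marginal contribution exceeds a square-root price, caps the total reward, and lets some hired agents shirk. That paper also states a budgeted form of the Cauchy--Schwarz bound. Its constant guarantee is for profit with submodular rewards.

\paragraph{Greedy Algorithms.}
Deleting a below-average element to preserve density is the idea behind greedy peeling for dense subgraphs \cite{Cha00}. The one-pass threshold argument is standard in streaming submodular maximization \cite{BMKK14}. What we add is the peeling lemma for payments, and the observation that it is enough for the whole theorem.

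\section{Model and Preliminaries}\label{sec:model}

\paragraph{The Model.}
An instance $\langle A,f,c\rangle$ consists of a set $A$ of $n$ agents, costs $c_i\ge0$, and a monotone reward function $f:2^A\to[0,1]$ with $f(\emptyset)=0$. For $i\in S$, write $f_S(i)=f(S)-f(S\setminus\{i\})$. An agent who is promised the fraction $\alpha_i$ of the reward is willing to work in $S$ exactly when $\alpha_i f_S(i)\ge c_i$. So the cheapest contract under which $S$ is an equilibrium gives each $i\in S$ the \emph{share} $c_i/f_S(i)$ and gives the others nothing. We read $0/0$ as $0$, and $c/0$ as $\infty$ for $c>0$. The \emph{payment} and \emph{profit} of $S$ are
\[
p(S)=\sum_{i\in S}\frac{c_i}{f_S(i)}\qquad\text{and}\qquad g(S)=(1-p(S))\cdot f(S).
\]
Given $B\in(0,1]$, a team is \emph{budget-feasible} if $p(S)\le B$. We also write
\[
w_i=\sqrt{c_i},\qquad w(S)=\sum_{i\in S}w_i,\qquad v(S)=\max_{i\in S}f(\{i\}),\qquad v(\emptyset)=0.
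\]
We call $w$ the \emph{weight}, and say that $S$ is \emph{$t$-dense} if $f(S)\ge t\cdot w(S)$.

\paragraph{Reward Functions and Oracles.}
The function $f$ is \emph{XOS} if it is a pointwise maximum of non-negative additive functions. It is \emph{submodular} if $f_S(i)\ge f_{S'}(i)$ whenever $i\in S\subseteq S'$. Submodular reward functions are XOS, and XOS functions are subadditive \cite{LLN06}. A \emph{value query} returns $f(S)$. A \emph{demand query} at prices $q\ge0$ returns a maximizer of $f(S)-\sum_{i\in S}q_i$. As usual, demand access includes value access, which it can simulate in polynomial time \cite{BN09}.

We use two known facts \cite{DEFK23}, and include their proofs.

\begin{observation}[Marginals and Weights]\label{obs:basic}
Let $f$ be XOS and let $R\subseteq S\subseteq A$.
\begin{enumerate}[label=(\alph*)]
\item $\sum_{i\in R}f_S(i)\le f(R)$. In particular, for $i\in S$ we have $f_S(i)\le f(\{i\})$, and so $p(\{i\})\le c_i/f_S(i)$.
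\item If $p(S)\le B$, then $w(R)^2\le B\cdot f(R)$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) Take an additive $a\le f$ with $a(S)=f(S)$. Then $f_S(i)\le a(S)-a(S\setminus\{i\})=a(\{i\})$, and these bounds sum to $a(R)\le f(R)$.

(b) The shares $\alpha_i=c_i/f_S(i)$ are finite and $w_i=\sqrt{\alpha_i f_S(i)}$. By Cauchy--Schwarz and (a), we get $w(R)^2\le\big(\sum_{i\in R}\alpha_i\big)\big(\sum_{i\in R}f_S(i)\big)\le B\cdot f(R)$.
\end{proof}

\paragraph{Objectives.}
An objective $\varphi$ assigns a value to each team in each instance, computable in polynomial time with value queries. We write $\MAX\varphi(B)=\max\{\varphi(S):p(S)\le B\}$. A $\gamma$-approximation is a budget-feasible team $S$ with $\gamma\cdot\varphi(S)\ge\MAX\varphi(B)$.

\begin{definition}[BEST Objectives \cite{FGPS25}]\label{def:best}
An objective $\varphi$ is \emph{BEST} if every team $S$ with $p(S)\le1$ satisfies
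\begin{enumerate}[label=(\roman*)]
\item $g(S)\le\varphi(S)\le f(S)$, and
\item $\varphi(S)\le f(S\setminus\{i\})+\varphi(\{i\})$ for all $i\in S$.
\end{enumerate}
\end{definition}

The original definition imposes these conditions on all teams, so ours can only admit more objectives. For XOS $f$, reward, profit and welfare $f(S)-\sum_{i\in S}c_i$ are BEST. Indeed, (i) holds because $\sum_{i\in S}c_i\le p(S)f(S)$. Condition (ii) follows from $f(S)\le f(S\setminus\{i\})+f(\{i\})$, together with $p(\{i\})\le p(S)\le1$ in the case of profit.

By (i), every BEST objective is non-negative on budget-feasible teams, and
\begin{equation}\label{eq:half}
p(S)\le 1/2\quad\Longrightarrow\quad f(S)\le2\varphi(S).
\end{equation}

\section{Structural Insights}\label{sec:structure}

Throughout this section, $f$ is XOS.

\subsection{The Peeling Algorithm}

Algorithm~\ref{alg:peel} reduces the payment of a team to any target $b>0$. A team with positive payment has a member of positive weight, and $p(\emptyset)=0$. Hence the algorithm is well defined and stops after at most $n$ removals.

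\begin{algorithm}[ht]
\caption{$\Peel(D,b)$}\label{alg:peel}
$S\gets D$\;
\While{$p(S)>b$}{
remove from $S$ an agent $i$ minimizing $f_S(i)/w_i$ among those with $w_i>0$\;
}
\Return{$S$}\;
\end{algorithm}

\begin{lemma}[Peeling Lemma]\label{lem:peel}
Let $b>0$ and $t\ge0$, and let $D$ be $t$-dense. Then $U=\Peel(D,b)$ satisfies $p(U)\le b$ and
\[
2f(U)+v(D)\ \ge\ \min\{f(D),\ bt^2/2\}.
\]
\end{lemma}
\begin{proof}
The payment bound is the stopping condition. For the reward bound we may assume $t>0$.

Suppose that $i$ is removed from $S$, and let $\rho=f_S(i)/w_i$. Then $f_S(j)\ge\rho w_j$ for all $j\in S$. Summing and using Observation~\ref{obs:basic}(a) gives $\rho\, w(S)\le f(S)$. If $\rho>0$, then each share $w_j^2/f_S(j)$ is at most $w_j/\rho$, so $b<p(S)\le w(S)/\rho$. The reward lost in this step, $f_S(i)=\rho w_i$, therefore satisfies
\begin{equation}\label{eq:step}
f_S(i)\le\frac{w_i}{w(S)}\cdot f(S)\qquad\text{and}\qquad f_S(i)\le\frac{w_i\cdot w(S)}{b}.
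\end{equation}
By the first bound, if $S$ is $t$-dense then $f(S\setminus\{i\})\ge(1-w_i/w(S))\cdot f(S)\ge t\cdot w(S\setminus\{i\})$. So every team visited by the algorithm is $t$-dense.

Let $y=\min\{f(D),bt^2/2\}$. If $f(U)>y$ we are done. Otherwise, let $T$ be the first visited team with $f(T)\le y$. Either $T=D$, or $T$ arises from a team of reward above $y$ by one removal, which loses at most $v(D)$. In both cases $f(T)\ge y-v(D)$. Summing the second bound in \eqref{eq:step} over the removals from $T$ onward gives
\[
f(T)-f(U)\ \le\ \frac{w(T)^2}{b}\ \le\ \frac{f(T)^2}{bt^2}\ \le\ \frac{f(T)}{2},
\]
because $T$ is $t$-dense and $f(T)\le bt^2/2$. Hence $2f(U)\ge f(T)\ge y-v(D)$.
\end{proof}

\subsection{Light Agents}

Fix a budget $B\in(0,1]$ and a BEST objective $\varphi$. Define the set of \emph{light} agents and the value of the best budget-feasible singleton by
\[
L=\{i\in A:p(\{i\})\le B/2\}\qquad\text{and}\qquad\sigma=\max\{\varphi(\{i\}):p(\{i\})\le B\},
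\]
with $\sigma=0$ if there is no such singleton. From now on we write $v=v(L)$. By \eqref{eq:half}, $v\le2\sigma$.

\begin{lemma}[The Light Part of the Optimum]\label{lem:light}
There is a set $R\subseteq L$ such that
\[
\MAX\varphi(B)\le f(R)+\sigma\qquad\text{and}\qquad w(R)^2\le B\cdot f(R).
\]
\end{lemma}
\begin{proof}
Let $S^\star$ be an optimal team. If it is empty, take $R=\emptyset$. Otherwise, let $i^\star$ be a member with the largest share, and let $R=S^\star\setminus\{i^\star\}$. The shares sum to at most $B$, so each member of $R$ has share at most $B/2$. By Observation~\ref{obs:basic}(a), $R\subseteq L$ and $\{i^\star\}$ is budget-feasible. The two inequalities now follow from Definition~\ref{def:best}(ii) and Observation~\ref{obs:basic}(b), respectively.
\end{proof}

\subsection{Dense Teams}

The next lemma is the only place where the two oracle models differ.

\begin{lemma}[Finding a Dense Team]\label{lem:dense}
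Given $t\ge0$, one demand query finds a $t$-dense team $D\subseteq L$ such that
\[
f(D)\ge f(X)-t\cdot w(X)\qquad\text{for all }X\subseteq L.
\]
If $f$ is submodular, $O(n)$ value queries suffice instead.
\end{lemma}
\begin{proof}
Let $D$ be a demand set at price $tw_i$ for $i\in L$ and price $2$ for all other agents. Since $f\le1$, we have $D\subseteq L$. Moreover, $f(D)-t\,w(D)\ge f(X)-t\,w(X)$ for all $X\subseteq L$. This gives the displayed inequality, and $X=\emptyset$ gives density.

For submodular $f$, start from $D=\emptyset$, scan $L$ once, and add $i$ whenever $f(D\cup\{i\})-f(D)\ge tw_i$. The final team is $t$-dense by construction. By submodularity, each rejected agent $i$ adds less than $tw_i$ to the final team as well. Hence $f(X)\le f(D\cup X)\le f(D)+t\,w(X)$.
\end{proof}

\section{Constant-Factor Approximation}\label{sec:main}

We now prove the main theorem by analyzing Algorithm~\ref{alg:main}.

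\begin{algorithm}[ht]
\caption{Approximating $\MAX\varphi(B)$}\label{alg:main}
\For{$k=0,1,\ldots,n$}{
$D_k\gets$ the team given by Lemma~\ref{lem:dense} for $t=\sqrt{kv/B}$\;
$U_k\gets\Peel(D_k,B/2)$\;
}
\Return{the best team for $\varphi$ among $U_0,\ldots,U_n$ and the budget-feasible singletons}\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm runs in polynomial time with the stated oracles, and all its candidates are budget-feasible. Let $\ALG$ be the $\varphi$-value of the output. Then $\sigma\le\ALG$ and $v\le2\ALG$. By \eqref{eq:half}, also $f(U_k)\le2\ALG$ for all $k$.

Take $R$ from Lemma~\ref{lem:light} and let $F=f(R)$. By subadditivity $F\le nv$, so some $k\in\{0,\ldots,n\}$ satisfies
\[
kv\ \le\ 2F/3\ \le\ (k+1)v.
\]
For this $k$ and $t=\sqrt{kv/B}$, we have $t\,w(R)\le\sqrt{kvF}\le\sqrt{2/3}\cdot F\le5F/6$. Lemma~\ref{lem:dense} then gives
\[
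f(D_k)\ \ge\ F-t\,w(R)\ \ge\ F/6\ \ge\ kv/4.
\]
With $b=B/2$ we also have $bt^2/2=kv/4$. So the peeling lemma gives
\[
kv/4\ \le\ 2f(U_k)+v\ \le\ 6\ALG.
\]
Thus $F\le\frac32(kv+v)\le\frac32(24+2)\ALG=39\ALG$, and $\MAX\varphi(B)\le F+\sigma\le40\ALG$.
\end{proof}

\begin{remark}[Square Roots]
Exact square roots are not needed. The comparisons in Algorithm~\ref{alg:peel} and in the one-pass scan can be made after squaring. The demand prices may be rounded up by a factor of at most $1.02$. The demand set is then still $t$-dense and satisfies $f(D_k)\ge F-1.02\,t\,w(R)\ge F/6$, because $1.02\sqrt{2/3}<5/6$.
\end{remark}

\section{Equivalence of Objectives and Budgets}\label{sec:equiv}

Both remaining results use the following form of the peeling lemma.

\begin{corollary}[Downsizing]\label{cor:down}
Let $f$ be XOS and $0<b\le B$. If $X\subseteq L$ and $w(X)^2\le B\cdot f(X)$, then $U=\Peel(X,b)$ satisfies $p(U)\le b$ and
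\[
f(X)\le(2B/b)\cdot(2f(U)+v).
\]
\end{corollary}
\begin{proof}
The team $X$ is $t$-dense for $t=\sqrt{f(X)/B}$, and $bt^2/2=b f(X)/(2B)\le f(X)$. Apply Lemma~\ref{lem:peel}.
\end{proof}

As in \cite{FGPS25}, the reduction keeps only the light agents and rescales their costs.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Consider the instance $\langle L,f|_L,(B'/B)\cdot c|_L\rangle$, whose payment function is $p'=(B'/B)\cdot p$. Let $\OPT'$ be its optimum for $\varphi'$ under budget $B'$, and let $X$ be a $\gamma$-approximation. In the original instance, output the best team for $\varphi$ among $\Peel(X,B/2)$ and the budget-feasible singletons. Let $\ALG$ be its value.

Take $R$ from Lemma~\ref{lem:light}. Every $Y\subseteq L$ with $p(Y)\le B/2$ has $p'(Y)\le B'/2$, so $f(Y)\le2\OPT'$ by \eqref{eq:half}. This applies to $\Peel(R,B/2)$ and to each light singleton. Corollary~\ref{cor:down} with $b=B/2$ therefore gives
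\[
f(R)\le4\cdot(4+2)\OPT'\le24\gamma\cdot\varphi'(X)\le24\gamma\cdot f(X).
\]
Next, $p(X)=(B/B')\cdot p'(X)\le B$, so the corollary also applies to $X$, by Observation~\ref{obs:basic}(b). Both $f(\Peel(X,B/2))$ and $v$ are at most $2\ALG$, so $f(X)\le24\ALG$. Hence $\MAX\varphi(B)\le f(R)+\sigma\le(576\gamma+1)\ALG$.
\end{proof}

\section{Price of Frugality}\label{sec:pof}

Finally, we bound the loss from lowering the budget. This gives the upper bound of \cite[Theorem~5.2]{FGPS25}, whose order of growth is shown there to be tight.

\begin{theorem}[Upper Bound on the Price of Frugality]\label{thm:pof}
Let $f$ be XOS, let $\varphi$ be BEST, and let $0<b\le B\le1$. If $p(\{i\})\le b$ for every agent $i$, then
\[
\MAX\varphi(B)\le\big(1+\min\{24B/b,\ 2n\}\big)\cdot\MAX\varphi(b).
\]
\end{theorem}
\begin{proof}
Let $M=\MAX\varphi(b)$. By assumption $\sigma\le M$, and so $v\le2M$. Take $R$ from Lemma~\ref{lem:light}. The team $\Peel(R,b/2)$ has reward at most $2M$ by \eqref{eq:half}, so Corollary~\ref{cor:down} gives $f(R)\le(4B/b)\cdot6M$. Also $f(R)\le nv\le2nM$. The claim follows from $\MAX\varphi(B)\le f(R)+\sigma$.
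\end{proof}

\end{document}
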